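\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\enh}{enh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\def\id{\mathrm{id}}
\def\we{[\mathrm{we}^{-1}]}
\def\KK{\mathbb K}\def\TT{\mathbb T}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cE{\mathcal E}
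\def\bB{\mathbf B}\def\bF{\mathbf F}\def\bG{\mathbf G}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fs{\mathfrak s}
\def\Nil{\mathsf{Nil}}\def\Conn{\mathsf{Conn}}\def\dgMan{\mathsf{dgMan}}
\def\Algd{\mathsf{Algd}}\def\Sp{\mathsf{Sp}}\def\PSh{\mathsf{PSh}}\def\sS{\mathsf S}

\title{Lie algebroids as derived stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H15, 53D17, 14D23}
\keywords{$L_\infty$ algebroid; $L_\infty$ space; derived stack; representability}

\begin{document}

\begin{abstract}
Grady and Gwilliam constructed a faithful functor from dg Lie algebroids to Costello's $L_\infty$ spaces, and every $L_\infty$ space presents a derived stack on the site of nil dg manifolds. We show that the resulting functor from $L_\infty$ algebroids to derived stacks is fully faithful as a functor of $\infty$-categories, with arbitrary base manifolds and arbitrary maps between them. We also determine its essential image. In particular, the ordinary category of Lie algebroids is a full subcategory of Costello's derived stacks.
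\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Costello's approach to derived geometry \cite{Cos,GGLoop} has two levels. Its geometric objects are \emph{derived stacks}, which are homotopy sheaves on a site $\dgMan$ of nilpotent thickenings of manifolds. Computations are made with \emph{$L_\infty$ spaces}, which are curved $L_\infty$ algebras over the de Rham complex of a manifold. A Maurer--Cartan construction $\bB$ leads from the second level to the first.

Grady and Gwilliam \cite{GG} placed Lie algebroids in this picture. Their main theorem gives a faithful functor $\enh$ from dg Lie algebroids to $L_\infty$ spaces that preserves weak equivalences. Calaque, Campos and Nuiten \cite{CCN} and Cattaneo and Jiang \cite{CJ} have since made the comparison between algebroids and $L_\infty$ spaces much more precise. Those results concern the presentations, and they leave two questions about the stacks. Does every map between the stacks of two algebroids come from a map of algebroids, in an essentially unique way? And which derived stacks arise? We answer both.

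\subsection{What we prove}

Let $\Algd$ and $\Sp$ be the categories of $L_\infty$ algebroids and of $L_\infty$ spaces, over all manifolds, whose underlying complexes have \emph{finite type}: they are bounded above and of finite rank in each degree. The setting of \cite{GG} is that of finite total rank. The remaining terms are defined in Section~\ref{sec:rec}.

\begin{theorem}\label{thm:main}
Let $\sS$ be Costello's site $\dgMan$, or any other full subcategory of nil dg manifolds that contains the connective ones. Consider the functors of $\infty$-categories
\[
\Algd\we\xrightarrow{\ \enh\ }\Sp\we\xrightarrow{\ \bB\ }\PSh(\sS).
\]
\begin{enumerate}
\item The functor $\enh$ is an equivalence.
\item The functor $\bB$ is fully faithful.
\item A presheaf lies in the essential image of $\bB$ if and only if it has a tangent complex of finite type, is cohesive, and is determined by its connective points.
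\end{enumerate}
All three statements remain true if ``finite type'' is replaced everywhere by ``finite total rank.''
\end{theorem}

The new content is in parts (2) and (3). Part (1) is essentially known (see Section~\ref{sec:related}), and we include its short proof. Cohesion is a Schlessinger condition, so (3) is a representability theorem for $L_\infty$ spaces.

For ordinary Lie algebroids $L$ and $L'$, over possibly different manifolds, it follows that the space of maps of derived stacks $\bB\enh(L)\to\bB\enh(L')$ is equivalent to the \emph{set} of Lie algebroid morphisms $L\to L'$ (Corollary~\ref{cor:ordinary}).

\begin{remark}
Two natural simplifications of the theorem are false (Proposition~\ref{prop:sharp}). Strict dg Lie algebroids of finite rank do not reach every $L_\infty$ space of finite rank, and on $\dgMan$ the last condition in (3) cannot be omitted. We do not treat dg manifolds as bases, nor bundles of infinite rank in a fixed degree.
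\end{remark}

\subsection{Notations and conventions}

Functions take values in $\KK=\mathbb R$ or $\mathbb C$, and differentials have degree $1$. We write $\cO_X$ and $\Omega_X$ for the functions and forms on a manifold $X$, and $A^\sharp$ for $A$ without its differential. Vector bundles are identified with their projective modules of global sections.

A \emph{bundle} is a $\mathbb Z$-graded vector bundle of finite total rank, and a \emph{bundle complex} is a bundle with an $\cO_X$-linear differential. A quasi-isomorphism between complexes of finite type is a homotopy equivalence, since they are bounded above and projective. A bundle complex is \emph{connective} if it has no cohomology in positive degrees. It is then homotopy equivalent to a bundle complex in degrees $\le0$.

Let $\Omega_n$ be the differential forms on the $n$-simplex; polynomial and smooth forms serve equally well. For a complex $H$ of vector spaces, put $K(H)=Z^0(H\otimes\Omega_\bullet)$. This is the space of maps from $\KK$ to $H$, so $\pi_iK(H)=H^{-i}(H)$ and $K$ preserves homotopy limits.

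We write $\PSh(\sS)$ for the $\infty$-category of presheaves of spaces, $\Nat_\sS$ for its mapping spaces, and $\we$ for the $\infty$-categorical localization at weak equivalences. Limits and colimits of spaces are homotopy limits and colimits, and $\Tot$ is the limit of a semi-cosimplicial diagram.

\section{Recollections on $L_\infty$ spaces and Lie algebroids}\label{sec:rec}

We describe test objects, algebroids and $L_\infty$ spaces by their algebras of functions, so that all three lie in one category.

\subsection{The objects of study}

\begin{definition}
A \emph{nil dg manifold} $\cM=(M,R)$ is a manifold $M$ with a bundle of graded-commutative algebras $R=\cO_M\oplus I$ and a square-zero derivation $d$ of degree $1$. Here $I$ is a nilpotent ideal whose powers are subbundles, and $d(R)\subset I$. A map $(M,R)\to(M',R')$ is a smooth map $f\colon M\to M'$ with a dg algebra map $R'\to R$ that equals $f^*$ on functions and carries $I'$ into $I$. These form the category $\Nil$.
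\end{definition}

On functions, $d$ factors through $\Omega^1_M$. Hence there is a unique dg algebra map $\rho\colon\Omega_M\to R$ that is the identity on $\cO_M$, and all maps respect it. Costello's site $\dgMan$ is the full subcategory of those $\cM$ whose cohomology vanishes locally in positive degrees \cite[\S2]{GGLoop}. It contains $M=(M,\cO_M)$ and $M_{dR}=(M,\Omega_M)$. For a bundle complex $D$ on $M$, we write $M[D]$ for the square-zero extension $(M,\cO_M\oplus D)$ with $d\cO_M=0$.

\begin{definition}
A \emph{formal dg manifold} $\cX=(X,A)$ is a dg algebra $A$ with a complete multiplicative filtration by dg ideals $A=F^0\supset F^1\supset\cdots$, such that the quotients $A_k=A/F^{k+1}$ form a tower of nil dg manifolds $\cX_k$ on $X$ with $A_0=\cO_X$. We put $I=F^1$.

Maps are defined as for nil dg manifolds, and are required to be continuous. A map is \emph{base-fixing} if $f=\id$, and \emph{filtered} if it preserves each $F^k$. A \emph{graded equivalence} is a filtered base-fixing map that is a quasi-isomorphism on each of the bundle complexes $\Gr^k$. We call $\cX$ \emph{connective} if each $\Gr^kA$ is connective.
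\end{definition}

A nil dg manifold is formal for its $I$-adic filtration, and any other finite filtration as above gives an isomorphic object. We call it \emph{connective} if some such filtration is connective. These objects form a full subcategory $\Conn\subset\dgMan$. A formal dg manifold defines the presheaf $h_\cX=\colim_k\Hom(-,\cX_k)$ on $\Nil$. We extend any presheaf $\bG$ on $\Nil$ to formal dg manifolds by
\[
\bG(\cX)=\Nat_\Nil(h_\cX,\bG)=\lim\nolimits_k\bG(\cX_k).
\]

Given bundles $N_w$ for $w\ge1$, put $N=\bigoplus N_w$. Let $A[[N]]$ be the completion of $A^\sharp\otimes\Sym N$ for the filtration in which $N_w$ has weight $w$. The quotient $A[[N]]/F^{k+1}$ is the sum of the bundles $A_{k-w}\otimes\Sym^c(N)_w$. The powers of its ideal decompose accordingly, so they are subbundles.

\begin{definition}
An \emph{$L_\infty$ algebroid} is a formal dg manifold $(X,A)$ with $A^\sharp\cong\cO_X[[E]]$, where $L=E^\vee[-1]$ has finite type. An \emph{$L_\infty$ space} is a formal dg manifold $\cY=(Y,B)$ with $B^\sharp\cong\Omega_Y[[W]]$ as a filtered $\Omega_Y^\sharp$-algebra, where $\TT=W^\vee$ has finite type and $\Omega_Y$ is filtered by form degree. They form full subcategories $\Sp\subset\Algd$.
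\end{definition}

The weights are auxiliary. In finite total rank all generators can be given weight $1$. In general, if $E$ lies in degrees $>-b$ with $b\ge1$, give $E^j$ weight $j+b$. Then every derivation of degree $1$ with values in $I$ preserves the filtration. So an $L_\infty$ algebroid is a homological vector field on $L[1]$ tangent to the zero section, as suggested in \cite[\S5.1]{GG}. A dg Lie algebroid is an example, through its Chevalley--Eilenberg algebra.

An $L_\infty$ space of finite rank is the same as a pair $(Y,\fg)$ in the sense of \cite{GG}, with $B=\widehat C^*(\fg)$ and $\fg^\sharp=\Omega^\sharp_Y\otimes\TT[-1]$. The condition $d(B)\subset I$ says that the curving lies in $\Omega_Y^{\ge1}\cdot\fg$.

The projection $\pi\colon B\to W$ that kills $\Omega_Y$ and all products of elements of $I$ makes $W$ a quotient complex of $B$. We call its dual $\TT$ the \emph{tangent complex}. In the same way $L$ is a complex. A map of $L_\infty$ algebroids is a \emph{weak equivalence} if $f$ is a diffeomorphism and $L\to f^*L'$ is a quasi-isomorphism. An $L_\infty$ space has an exact sequence $0\to\TT[-1]\to L\to T_Y\to0$. So for $L_\infty$ spaces we may use $\TT$ in place of $L$, which is the definition in \cite{GG}.

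\subsection{The functor $\enh$}

Let $\cX=(X,A)$ be an $L_\infty$ algebroid with differential $Q$. As in \cite[\S4]{GG}, let $\enh A$ be the de Rham complex of the $\infty$-jets of $A$, that is, the limit of the de Rham complexes of the jets of the $A_k$. Let $j\colon A\to\enh A$ be the jet map. A choice of connections identifies $(\enh A)^\sharp$ with $\Omega_X[[T_X^\vee\oplus E]]$, with $T_X^\vee$ in weight $1$, so $\enh\cX$ is an $L_\infty$ space. A map $(f,\phi)$ induces the map $\omega\, j(a)\mapsto f^*\omega\, j(\phi a)$.

In local coordinates $x^i$ and a local frame $e^a$ of $E$, the algebra $\enh A$ is generated over $\Omega_X$ by formal variables $y^i$ and $e^a$. We have $j(g(x,e))=g(x+y,e)$, and the differential is
\[
Dy^i=j(Qx^i)-dx^i,\qquad De^a=j(Qe^a).
\]

\begin{prop}\label{prop:enh}
There is a natural map $\eta\colon\cX\to\enh\cX$ that is both a weak equivalence and a graded equivalence. Hence Theorem~\ref{thm:main}(1) holds.
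\end{prop}

\begin{proof}
Projection to $0$-jets and $\rho$ define an algebra map $\ev\colon\enh A\to A$, with $\ev(\omega\,j(a))=\rho(\omega)a$. It is natural, and it commutes with the differentials because $\rho$ and $j$ do. Locally $y^i$, $Dy^i$ and $e^a$ generate $\enh A$ freely over $\cO_X$, and $\ev$ is the quotient by the $y^i$ and $Dy^i$. Thus $\ev$ removes a contractible complex of generators, and locally $\Gr\enh A=\Gr A\otimes\Sym(y,Dy)$ as complexes. This proves the first claim.

It follows that $\enh$ preserves weak equivalences, and that after localization it is inverse to the inclusion $\Sp\subset\Algd$. Both functors preserve finite total rank.
\end{proof}

\subsection{The functor of points}

Let $\cX=(X,A)$ be a formal dg manifold and $\cY=(Y,B)$ an $L_\infty$ space. An $n$-simplex of $\Map(\cX,\cY)$ is a smooth map $f\colon X\to Y$ with a continuous dg algebra map
\[
\phi\colon B\to A\,\widehat\otimes\,\Omega_n:=\lim\nolimits_kA_k\otimes\Omega_n
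\]
that extends $f^*$ and carries $I_B$ into $I_A\widehat\otimes\Omega_n$. Restricted to generators, $\phi$ is a Maurer--Cartan element of $f^*\fg\otimes I_A\otimes\Omega_n$. Thus $\bB\cY=\Map(-,\cY)|_\Nil$ is the functor of points of \cite{Cos,GGLoop}.

A \emph{derived stack} is a presheaf on $\dgMan$ that satisfies \v Cech descent and inverts the maps that are graded equivalences for the $I$-adic filtrations. We regard derived stacks as a full subcategory of $\PSh(\dgMan)$.

To state the conditions in Theorem~\ref{thm:main}(3), let $\cT=(M,R)$ be a nil dg manifold with a filtration such that $F^{k+1}=0$, where $k\ge1$. Put $D=F^k$. Let $\widetilde\cT$ have as its algebra the cone $\widetilde R=R\oplus D[1]$ of $D\subset R$, with $D[1]$ annihilated by the ideal. There is a quotient map $\widetilde R\to R_{k-1}$, and a pullback square of algebras
\begin{equation}\label{eq:square}
\begin{array}{ccc}
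R&\longrightarrow&\widetilde R\\
\downarrow&&\downarrow\\
\cO_M&\longrightarrow&\cO_M\oplus D[1].
\end{array}
\end{equation}
A presheaf $\bF$ is \emph{cohesive at $\cT$} if $\bF(\widetilde\cT)\to\bF(\cT_{k-1})$ is an equivalence and $\bF$ sends \eqref{eq:square} to a pullback. If $\cT$ is connective, so are all the objects involved.

\begin{definition}\label{def:conditions}
Let $\Conn\subset\sS\subset\Nil$ and $\bF\in\PSh(\sS)$.
\begin{enumerate}
\item[(a)] $\bF$ has \emph{tangent complex} $\TT$, a complex of vector bundles on a manifold $X$, if there is an equivalence
\[
\bF(M[D])\simeq\coprod_{f\colon M\to X}K(f^*\TT\otimes D),
\]
natural in $M[D]$, for all manifolds $M$ and connective bundle complexes $D$.
\item[(b)] $\bF$ is \emph{cohesive} if it is cohesive at every $\cT$ with a finite connective filtration.
\item[(c)] $\bF$ is \emph{determined by its connective points} if it is the right Kan extension of $\bF|_\Conn$.
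\end{enumerate}
\end{definition}

For $D=0$, condition (a) says that $\bF(M)$ is the set of smooth maps $M\to X$. If $\cT$ has underlying manifold $M$, we write $\bF(\cT)_f$ for the fiber of $\bF(\cT)\to\bF(M)$ over $f$. The notation $\Map(\cX,\cY)_f$ is similar.

\subsection{Discussion of related work}\label{sec:related}

Over a fixed manifold, Calaque, Campos and Nuiten \cite{CCN} prove an equivalence of $\infty$-categories between $L_\infty$ algebroids and curved $L_\infty$ algebras over the de Rham complex, for bounded above bundles. Cattaneo and Jiang \cite{CJ} work over dg manifolds. They identify $L_\infty$ spaces with transitive $L_\infty$ algebroids, and they extend $\enh$ to a faithful functor on $L_\infty$ algebroids, related to the identity by a natural weak equivalence. Proposition~\ref{prop:enh} is a variant of their argument. Jiang \cite{Jiang} shows that $L_\infty$ spaces over a fixed base form a category of fibrant objects. These results do not address the maps between Costello's stacks or the image of $\bB$.

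The closest analogs of parts (2) and (3) are due to Nuiten \cite{Nui} and to Bunk, M\"uller, Nuiten and Szabo \cite{BMNS}. They extend the Lurie--Pridham theorem \cite{Lur,Pri} to an equivalence between algebroids on a fixed manifold and formal moduli problems, or formal stacks, under it. They allow infinite rank, and their test objects form an $\infty$-category of connective dg $C^\infty$-rings.

Costello's site is different. It is an ordinary category, its maps are linear over the de Rham complex, and it contains objects such as $M_{dR}$ that are not connective. For a Lie algebra $\fg$, the space $\bB\fg(M_{dR})$ is the set of flat $\fg$-valued $1$-forms on $M$. So the base point of $\bB\fg$ is not a cover, even locally. We deal with such test objects by resolving them, and we do not use the theorems just cited.

Several of our tools adapt known ideas. The obstruction theory of Section~\ref{sec:towers} is in the style of Hinich \cite{Hin} and Getzler \cite{Get}. The resolutions of Section~\ref{sec:res} are formal analogs of Pridham's hypercovers \cite{Pri2}. The induction in Section~\ref{sec:image} follows the pattern of Schlessinger \cite{Sch} and Manetti \cite{Man}. The appendix uses Getzler's gauge condition.

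\section{Obstruction theory and connective resolutions}

\subsection{The tower of a mapping space}\label{sec:towers}

\begin{definition}
Let $\TT$ be a complex of finite type on $M$. Let $\bG$ be a presheaf on the category of formal dg manifolds $\cX=(M,A)$ and base-fixing maps. We call $\bG$ \emph{$\TT$-layered} if its restriction to filtered maps is the limit of a tower of presheaves $\bG_k$, with $\bG_0\simeq*$ and with natural fiber sequences
\[
\bG_k(\cX)\to\bG_{k-1}(\cX)\to K(\TT\otimes\Gr^kA[1]).
\]
\end{definition}

\begin{lemma}\label{lem:layered}
Let $\bG$ be $\TT$-layered.
\begin{enumerate}
\item $\bG$ inverts graded equivalences.
\item If a square of filtered algebra maps is a homotopy pullback on each $\Gr^k$, then $\bG$ sends it to a pullback.
\item $\bG$ is cohesive at every filtered nil dg manifold on $M$, connective or not.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $K(\TT\otimes-)$ preserves quasi-isomorphisms and homotopy pullbacks of bundle complexes. So (1) and (2) hold for each $\bG_k$ by induction, and then for the limit.

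For (3) we filter $\widetilde R$ in two ways. If $D[1]$ has weight $k$, then $\widetilde R\to R_{k-1}$ is a graded equivalence. If $D[1]$ has weight $1$, then \eqref{eq:square} is a homotopy pullback on each graded piece. The value of $\bG$ does not depend on this choice.
\end{proof}

\begin{prop}\label{prop:tower}
Let $\cY=(Y,B)$ be an $L_\infty$ space with tangent complex $\TT$, and let $f\colon M\to Y$ be smooth. Then $\Map(-,\cY)_f$ is $f^*\TT$-layered by the tower $\Map(\cX_k,\cY)_f$, naturally in $\cY$. The maps in this tower are Kan fibrations.
\end{prop}

\begin{proof}
Fix $k\ge1$ and put $H=f^*\TT\otimes\Gr^kA=\Hom(f^*W,\Gr^kA)$. Let $P_n$ be the set of continuous graded $\Omega_Y$-algebra maps $\phi\colon B\to A_k\otimes\Omega_n$ that preserve the ideals and commute with the differentials modulo $\Gr^kA$.

The defect $r(\phi)=d\phi-\phi d$ is a derivation along $\phi$. It has values in $\Gr^kA\otimes\Omega_n$ and vanishes on $\Omega_Y$. Since $I$ annihilates $\Gr^kA$, it factors through $\pi\colon B\to W$. The identity $dr+rd=0$ shows that it is a $1$-cocycle in $H\otimes\Omega_n$. We obtain a map $r\colon P\to K(H[1])$ with $r^{-1}(0)=\Map(\cX_k,\cY)_f$.

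The simplicial group $\Gamma=(H\otimes\Omega_\bullet)^0$ acts freely on $P$ by $\phi\mapsto\phi+b\pi$, and $r(\phi+b\pi)=r(\phi)+db$. Since $B$ is free over $\Omega_Y$, the quotient is $\Map(\cX_{k-1},\cY)_f$. Each simplicial vector space $\Omega^j_\bullet$ is contractible, and so is $\Gamma$. Hence the quotient map $q$ is a trivial fibration.

We claim that $(q,r)$ is a Kan fibration. Given a lifting problem for a horn $\Lambda\subset\Delta^n$, choose a solution $\phi$ of the problem for $q$. The prescribed cocycle differs from $r(\phi)$ by a cocycle that vanishes on $\Lambda$. The complex of forms vanishing on $\Lambda$ is acyclic, so this difference is $db$ with $b|_\Lambda=0$. Then $\phi+b\pi$ solves the problem.

Thus the tower consists of fibrations, and it starts at a point. So its terms are Kan complexes and $r$ is a fibration. This gives the fiber sequence, and every step is natural in $\cX$ and in $\cY$.
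\end{proof}

\begin{cor}\label{cor:basic}
The functor $\bB$ inverts weak equivalences, and $\bB\cY(\cX)\simeq\Map(\cX,\cY)$ for every formal $\cX$. The presheaf $\bB\cY$ is cohesive, has tangent complex $\TT$, and restricts to a derived stack on $\dgMan$.
\end{cor}

\begin{proof}
The first sentence follows from Proposition~\ref{prop:tower}, and cohesion from Lemma~\ref{lem:layered}. A map $B\to\cO_M\oplus(D\otimes\Omega_n)$ over $f$ is the same as a chain map $f^*W\to D\otimes\Omega_n$, which gives the tangent complex.

The last claim is \cite[Theorem 4.8]{GGLoop} in finite rank. In general, invariance is Lemma~\ref{lem:layered}(1). For descent, note that the tower is compatible with restriction to open sets. Its layers come from complexes of vector bundles with linear differentials, and these satisfy descent by a partition of unity.
\end{proof}

\subsection{Connective resolutions}\label{sec:res}

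The next lemma extends a differential by one weight, at the cost of new generators.

\begin{lemma}\label{lem:step}
Let $(X,A)$ be a formal dg manifold and $N=N_1\oplus\dots\oplus N_k$, where $k\ge0$. Suppose that $C=A[[N]]/F^{k+1}$ is a formal dg manifold, with a differential extending that of $A$. Put $C'=A[[N]]/F^{k+2}$ and $S=F^{k+1}C'$. Then $S$ has a differential with the following property.

Let $S'=S$ or, if $N$ lies in degrees $\ge0$, let $S'$ be the subcomplex $S^{\ge1}$. Put $N_{k+1}=S'[1]$. Then
\[
C''=A[[N\oplus N_{k+1}]]/F^{k+2}=C'\oplus N_{k+1}
\]
has a differential that extends that of $A$, lifts that of $C$, and makes $\Gr^{k+1}C''$ the cone of $S'\to S$.
\end{lemma}

\begin{proof}
Choose a connection $\nabla$ on $N$. The map $d-\rho\nabla\colon N\to C$ is linear, so it lifts to $C'$. We obtain a derivation $d'$ of $C'$ that extends $d_A$ and lifts $d$. It preserves the filtration because the generators have weight at most $k$.

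The derivation $d'^2$ has values in $S$ and vanishes on $A$. As $IS=0$, it also vanishes on $I^2$. So $d'^2=o\pi$, where $\pi\colon C'\to N$ is the projection killing $A+I^2$, and $o\colon N\to S$ is linear. Since $\pi(S)=0$, the operator $d'$ makes $S$ a complex. Regard $N$ as a quotient complex of $C$. Then $o$ is a $2$-cocycle in $\Hom(N,S)$, because $d'$ commutes with $d'^2$.

In both cases $o$ takes values in $S'$. It is therefore exact as a map to the cone $S\oplus N_{k+1}$, say $o=-\partial a$. Extend $d'$ to $N_{k+1}$ by the differential of the cone, and extend $\pi$ by zero. Then $d'+a\pi$ is a derivation of $C''$ with square $(o+\partial a)\pi=0$.
\end{proof}

A \emph{cover} of $(X,A)$ is a formal dg manifold $(X,A[[N]])$ whose differential extends that of $A$, with $N$ in degrees $\ge0$.

\begin{lemma}\label{lem:cover}
Every formal dg manifold $\cX$ has a connective cover. If $\cU\to\cX$ is any cover and $\cT$ is a nil dg manifold with a connective filtration, then every map $\cT\to\cX$ lifts to $\cU$. A filtered map has a filtered lift.
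\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} for $k=0,1,\dots$ with $S'=S^{\ge1}$, and pass to the limit. The new generators lie in degrees $\ge0$. The cone of $S^{\ge1}\to S$ is equivalent to $S/S^{\ge1}$, so it is connective.

Now let $\cT=(M,R)$, and let $\phi\colon A\to R$ be a map over $f$. We extend $\phi$ to continuous dg maps $A[[N]]\to R_k$ by induction on $k$, starting with $N\mapsto0$ for $k=0$. Lift the map into $R_{k-1}$ to a map of graded algebras $\psi\colon A[[N]]\to R_k$ that extends $\phi$ and kills $N_w$ for large $w$.

The defect $d\psi-\psi d$ is a continuous derivation with values in $\Gr^kR$, and it vanishes on $A$. So it is a $1$-cocycle in $\Hom(f^*N_{\le l},\Gr^kR)$ for some $l$. This complex has no cohomology in positive degrees, because $N$ lies in degrees $\ge0$ and $\Gr^kR$ is connective. Subtracting a primitive from $\psi$ gives a dg map.

If $\phi$ is filtered, choose $\psi$ to kill $N_w$ for $w>k$. Then $\psi$ is filtered, we may take $l=k$, and the corrected map is filtered.
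\end{proof}

\begin{prop}\label{prop:res}
Every formal dg manifold $\cX=(X,A)$ has an augmented semi-simplicial object $\cU_\bullet\to\cX$, consisting of connective formal dg manifolds $\cU_n=(X,U^n)$ and filtered base-fixing maps, with the following properties.
\begin{enumerate}
\item For each $\cT\in\Conn$, the map $\colim_n\Hom(\cT,\cU_n)\to\Hom(\cT,\cX)$ is an equivalence. The same holds for the sets of filtered base-fixing maps from a connective filtered $\cT$.
\item For each complex $\TT$ of finite type and each $k$, the map $\TT\otimes\Gr^kA\to\Tot(\TT\otimes\Gr^kU^\bullet)$ is a quasi-isomorphism. Hence $\bG(\cX)\simeq\Tot\bG(\cU_\bullet)$ for each layered $\bG$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct generators $N^{(n)}$ in degrees $\ge0$ and put
\[
U^n=A\Bigl[\Bigl[\,\bigoplus_{\emptyset\ne\sigma\subset[n]}N^\sigma\Bigr]\Bigr],
\]
where $N^\sigma$ is a copy of $N^{(\dim\sigma)}$. The coface maps $\partial^i$ relabel the subsets $\sigma$. Suppose that $U^0,\dots,U^{n-1}$ are given. Let $\partial U^n$ be the algebra generated over $A$ by the $N^\sigma$ with $\sigma\ne[n]$, where the differential on $N^\sigma$ is transported from $U^{\dim\sigma}$. Take $U^n$ to be a connective cover of $\partial U^n$. For $n=0$ this is a cover of $A$.

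(1) Consider the fiber of $\Hom(\cT,\cU_\bullet)$ over a map $\cT\to\cX$. The boundary of an $n$-simplex in this semi-simplicial set is a map out of $\partial U^n$. By Lemma~\ref{lem:cover}, every boundary has a filler. We can therefore choose, by induction on dimension, a cone operator $c$ with $d_0c=\id$ and $d_{i+1}c=cd_i$. So the fiber is contractible. The filtered case is the same.

(2) Put $U^{-1}=A$ and $V^n=\Gr^kU^n$. Define a map of graded $A$-algebras $h\colon U^n\to U^{n-1}$ by killing $N^\sigma$ if $0\in\sigma$ and lowering all labels by one otherwise. Then $h\partial^0=\id$ and $h\partial^{i+1}=\partial^ih$. Hence the sequence $0\to V^{-1}\to V^0\to V^1\to\cdots$ is split exact as a sequence of bundles.

All added generators have degree $\ge0$. So there is a $b$, independent of $n$, such that $V^n$ vanishes in degrees $<-b$. Let $\Sigma_m$ be the total complex of $V^{-1}\to\dots\to V^m$. By exactness, $\Sigma_m$ is homotopy equivalent to the bundle complex $\operatorname{coker}(V^{m-1}\to V^m)[-m]$, which lies in degrees $\ge m-b$. Each $\Sigma_m$ is bounded, so the projection $\Sigma_{m'}\to\Sigma_m$ is null-homotopic for $m'\gg m$.

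It follows that the homotopy limit of the tower $\TT\otimes\Sigma_m$ is acyclic. That limit is the cone of the map in (2). The assertion about $\bG$ follows by induction along its tower.
\end{proof}

Each $h_{\cU_n}$ is a sequential colimit of objects of $\Conn$. So (1) gives, for every presheaf $\bF$ on $\Conn$,
\begin{equation}\label{eq:kan}
\Nat_\Conn(h_\cX,\bF)\simeq\Tot_n\lim\nolimits_k\bF((\cU_n)_k).
\end{equation}
For $\cX\in\Nil$, the left side is the value at $\cX$ of the right Kan extension of $\bF$.

\begin{cor}\label{cor:kan}
For every $L_\infty$ space $\cY$, the presheaf $\bB\cY$ on $\Nil$ is the right Kan extension of its restriction to $\Conn$.
\end{cor}

\begin{proof}
For $\bF=\bB\cY$, the right side of \eqref{eq:kan} is $\coprod_f\Tot\Map(\cU_\bullet,\cY)_f$. By Propositions~\ref{prop:tower} and~\ref{prop:res}(2), the canonical map from $\Map(\cX,\cY)$ to this space is an equivalence.
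\end{proof}

\section{Lie algebroids as derived stacks}

\subsection{A functorial statement I: full faithfulness}

Proposition~\ref{prop:frame} in the appendix gives each $L_\infty$ space $\cY$ a simplicial $L_\infty$ space $\cY^{(\bullet)}$ with $\cY^{(0)}=\cY$. Its structure maps are weak equivalences and graded equivalences, and
\begin{equation}\label{eq:frame}
\colim_n\Hom(\cX,\cY^{(n)})\simeq\Map(\cX,\cY)
\end{equation}
naturally in $\cX$. This yields a Yoneda lemma.

\begin{lemma}\label{lem:yoneda}
Let $\bG$ be a presheaf on $\Nil$ whose extension to formal dg manifolds inverts graded equivalences. Then restriction along $h_\cY\to\bB\cY$ is an equivalence $\Nat_\Nil(\bB\cY,\bG)\simeq\bG(\cY)$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, the left side is the limit of the cosimplicial space $\bG(\cY^{(\bullet)})$. All structure maps of this cosimplicial space are equivalences.
\end{proof}

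\begin{theorem}\label{thm:ff}
For $\Conn\subset\sS\subset\Nil$, the functor $\bB\colon\Sp\we\to\PSh(\sS)$ is fully faithful, and its mapping spaces are the $\Map(\cX,\cY)$. The same holds in finite total rank.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:kan}, $\bB\cY$ is right Kan extended from $\Conn$, both on $\sS$ and on $\Nil$. Together with Lemma~\ref{lem:yoneda} and Corollary~\ref{cor:basic}, this gives
\[
\Nat_\sS(\bB\cX,\bB\cY)\simeq\Nat_\Conn(\bB\cX,\bB\cY)\simeq\Nat_\Nil(\bB\cX,\bB\cY)\simeq\Map(\cX,\cY).
\]
These equivalences are natural in $\cX\in\Sp$ and compatible with the maps from $\Hom(\cX,\cY)$. In particular, the presheaf $\Map(-,\cY)$ on $\Sp$ inverts weak equivalences.

Call a presheaf on $\Sp$ local if it inverts weak equivalences. The presheaf represented by $\cY$ in $\Sp\we$ is the universal local presheaf under $\Hom(-,\cY)$. Each degeneracy $\cY\to\cY^{(n)}$ is a weak equivalence. So by \eqref{eq:frame}, the map $\Hom(-,\cY)\to\Map(-,\cY)$ is a colimit of maps that become invertible upon localization. Its target is local, and therefore has the same universal property.

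Hence the map from the mapping space of $\Sp\we$ to $\Nat_\sS(\bB\cX,\bB\cY)$ is an equivalence. If $\cY$ has finite total rank, so does each $\cY^{(n)}$, and the same proof applies.
\end{proof}

\subsection{A functorial statement II: the essential image}\label{sec:image}

In this subsection, $\bF$ is a cohesive presheaf on $\Conn$ with tangent complex $\TT$ of finite type on $X$. Let $\bF^+$ be its right Kan extension to $\Nil$, so that $\bF^+(\cX)=\Nat_\Conn(h_\cX,\bF)$ for every formal $\cX$.

\begin{prop}\label{prop:plus}
For each $f\colon M\to X$, the presheaf $\bF^+(-)_f$ is $f^*\TT$-layered. Moreover, for all bundle complexes $D$ on $M$ there are bijections
\begin{equation}\label{eq:tangent}
\pi_0\bF^+(M[D])_f\cong H^0(f^*\TT\otimes D),
\end{equation}
natural in $(M,f,D)$.
\end{prop}

\begin{proof}
Let $\mathsf c$ be the category of nil dg manifolds $\cT=(M,R)$ with a connective filtration, and filtered base-fixing maps. Cohesion at $\cT_k$ and the tangent complex give fiber sequences
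\begin{equation}\label{eq:fib}
\bF(\cT_k)_f\to\bF(\cT_{k-1})_f\to K(f^*\TT\otimes\Gr^kR[1]),
\end{equation}
natural in $\cT\in\mathsf c$. The limit over $k$ of the left-hand terms is $\bF(\cT)_f$.

Form right Kan extensions from $\mathsf c$ to all formal dg manifolds on $M$ and filtered base-fixing maps. This preserves limits and fiber sequences. By the filtered case of Proposition~\ref{prop:res}(1), these extensions are also computed by the right side of \eqref{eq:kan}.

There are two consequences. First, the natural restriction map from $\bF^+(\cX)_f$ to the extension of $\bF(-)_f$ is an equivalence, since both are given by the same formula. Second, by Proposition~\ref{prop:res}(2), the extension of the last term of \eqref{eq:fib} is $K(f^*\TT\otimes\Gr^kA[1])$. Hence $\bF^+(-)_f$ is layered.

By Lemma~\ref{lem:layered}, $\bF^+$ is cohesive at $M[D]$. This gives a natural equivalence
\begin{equation}\label{eq:loop}
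\bF^+(M[D])_f\simeq\Omega\,\bF^+(M[D[1]])_f .
\end{equation}
For large $m$ the complex $D[m]$ is connective, so
\[
\pi_0\bF^+(M[D])_f\cong\pi_m\bF(M[D[m]])_f\cong\pi_mK(f^*\TT\otimes D[m])\cong H^0(f^*\TT\otimes D).
\]
The equivalence in Definition~\ref{def:conditions}(a) is natural, so it commutes with \eqref{eq:loop} for connective $D$. Thus the bijection is independent of $m$, and it is natural.
\end{proof}

\begin{theorem}\label{thm:rep}
There is an $L_\infty$ space $\cY$ on $X$ with tangent complex $\TT$ and an equivalence $\bB\cY\simeq\bF^+$.
\end{theorem}

\begin{proof}
We build $\cY$ one weight at a time, together with a point of $\bF^+(\cY)$. Until the last step all points lie over $\id_X$, and we write $\bF^+(R)$ for $\bF^+(X,R)_\id$.

\emph{The inductive statement.} We construct bundle subcomplexes $0=\TT_0\subset\TT_1\subset\cdots$ with union $\TT$. For $k\ge1$ each is of the form $\TT^{\ge-l}$ with $l\ge k$. Put $W_{\le k}=\TT_k^\vee$, and split it as $W_{\le k-1}\oplus W_k$. Let $\tau_k\in\pi_0\bF^+(\cO_X\oplus W_{\le k})$ correspond under \eqref{eq:tangent} to the inclusion $\TT_k\to\TT$. We also construct
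\begin{itemize}
\item compatible differentials on the algebras $B_k=\Omega_X[[W_{\le k}]]/F^{k+1}$, extending the de Rham differential and inducing the given differential on $W_{\le k}$;
\item compatible classes $\xi_k\in\pi_0\bF^+(B_k)$, with $\xi_k$ mapping to $\tau_k$.
\end{itemize}
We start with $B_0=\cO_X$.

\emph{The inductive step.} Apply Lemma~\ref{lem:step} to $B_k$, with $A=\Omega_X$ and $S'=S$. It produces an algebra $C''=C'\oplus S[1]$ for which $C''\to B_k$ is a graded equivalence. So $\xi_k$ lifts to a class $\tilde\xi\in\pi_0\bF^+(C'')$.

Let $Z=W_{\le k}\oplus S[1]$ be the quotient complex of $C''$ spanned by its generators over $\Omega_X$. By \eqref{eq:tangent}, the image of $\tilde\xi$ in $\pi_0\bF^+(\cO_X\oplus Z)$ is the homotopy class of a chain map $\zeta\colon Z^\vee\to\TT$. Its restriction to $\TT_k\subset Z^\vee$ is homotopic to the inclusion. Since $\TT_k$ is a summand of $Z^\vee$ as a bundle, the homotopy extends. We may thus assume that $\zeta|_{\TT_k}$ equals the inclusion.

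Choose $\TT_{k+1}\supset\TT_k$ large enough to contain the image of $\zeta$. The dual of $\zeta$ is then a chain map $\sigma\colon W_{\le k+1}\to Z$ over $W_{\le k}$. Define $B_{k+1}$ by the pullback of dg $\Omega_X$-algebras
\begin{equation}\label{eq:pull}
\begin{array}{ccc}
B_{k+1}&\longrightarrow&C''\\
\downarrow&&\downarrow\\
\cO_X\oplus W_{\le k+1}&\xrightarrow{\ \sigma\ }&\cO_X\oplus Z.
\end{array}
\end{equation}
In an element of the pullback, the component in $S[1]$ is determined by $\sigma$. So, as a graded $\Omega_X$-algebra,
\[
B_{k+1}\cong C'\oplus W_{k+1}=\Omega_X[[W_{\le k+1}]]/F^{k+2}.
\]
The dg map $B_{k+1}\to C''\to B_k$ is the quotient by $F^{k+1}$, so the differential preserves the filtration.

Now refilter the four algebras in \eqref{eq:pull} by
\begin{equation}\label{eq:phi}
\Phi^j=\sum_{a+2b\ge j}I^a\cdot\rho(\Omega_X^b).
\end{equation}
These are dg ideals spanned by monomials, and all maps preserve them. On $\Gr^1_\Phi$, both vertical maps are isomorphisms. On $\Gr^j_\Phi$ with $j\ge2$, the top map is an isomorphism and the bottom row vanishes. By Lemma~\ref{lem:layered}(2), $\bF^+$ sends \eqref{eq:pull} to a pullback. The classes $\tilde\xi$ and $\tau_{k+1}$ have the same image $\zeta$, so they come from a class $\xi_{k+1}$. This completes the induction.

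\emph{The equivalence.} Let $\cY=(X,\lim B_k)$. It is an $L_\infty$ space with tangent complex $\TT$. The compatible classes $\xi_k$ come from a point $\xi$ of $\lim_k\bF^+(B_k)$. By Lemma~\ref{lem:yoneda}, $\xi$ extends to a map $\theta\colon\bB\cY\to\bF^+$.

A class $u\in\pi_0\bB\cY(M[D])_f=H^0(f^*\TT\otimes D)$ is represented by a composite $M[D]\to X[W_{\le k}]\to\cY$ for some $k$. So $\theta(u)$ is the pullback of $\tau_k$ along the first map. By naturality of \eqref{eq:tangent}, this class corresponds to $u$. Hence $\theta$ is a bijection on $\pi_0$ at every $M[D]$.

Both presheaves satisfy \eqref{eq:loop} for all $D$, compatibly with $\theta$. So $\theta$ is a loop map at $M[D]$, and its effect on $\pi_i$ is its effect on $\pi_0$ at $M[D[-i]]$. Thus $\theta$ is an equivalence at every $M[D]$. Finally, both presheaves are cohesive at every filtered nil dg manifold. Induction along the $I$-adic filtration shows that $\theta$ is an equivalence on all of $\Nil$.
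\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Proposition~\ref{prop:enh} and Theorem~\ref{thm:ff}. The conditions in (3) are necessary by Corollaries~\ref{cor:basic} and~\ref{cor:kan}. Conversely, a presheaf $\bF$ on $\sS$ that satisfies them is the restriction of $(\bF|_\Conn)^+$, and Theorem~\ref{thm:rep} applies. The $L_\infty$ space obtained has tangent complex $\TT$, so it has finite total rank if $\TT$ does.
\end{proof}

\begin{remark}
For $\sS=\Conn$, condition (c) is empty. For $\sS=\Nil$, it can be replaced by cohesion at all filtered nil dg manifolds. Indeed, $\bF\to(\bF|_\Conn)^+$ is then an equivalence at every $M[D]$ by \eqref{eq:loop}, and hence everywhere by induction.
\end{remark}

\subsection{Ordinary Lie algebroids}

An ordinary Lie algebroid is an $L_\infty$ algebroid with $L$ in degree $0$ \cite{Vai}. Its morphisms are the bundle maps whose duals commute with the Chevalley--Eilenberg differentials.

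\begin{cor}\label{cor:ordinary}
The functor $\bB\enh$ embeds the ordinary category of Lie algebroids fully faithfully in the $\infty$-category of derived stacks. The stack of an $L_\infty$ algebroid of finite rank lies in its essential image if and only if the complex $L$ is quasi-isomorphic to a vector bundle in degree $0$.
\end{cor}

\begin{proof}
Let $\cX$ and $\cX'$ correspond to Lie algebroids $L$ and $L'$. By Theorem~\ref{thm:ff}, Proposition~\ref{prop:enh} and Lemma~\ref{lem:layered}(1), the space of maps between their stacks is $\Map(\cX,\enh\cX')$.

An $n$-simplex $\phi$ sends the variables $y^i$ into $(\Lambda^{\ge1}L^\vee\otimes\Omega_n)^0=0$. So it also kills the $Dy^i$, and it factors uniquely through $\ev$. The resulting map sends $L'^\vee$ into $L^\vee\otimes\Omega^0_n$. The component of $d\phi=\phi d$ in $L^\vee\otimes\Omega_n^1$ says that it is constant along the simplex. Thus $\Map(\cX,\enh\cX')$ is the constant simplicial set $\Hom(L,L')$.

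By Theorem~\ref{thm:ff}, an equivalence between the stacks of two $L_\infty$ spaces is induced by a map of $L_\infty$ spaces. Evaluating on manifolds and on the objects $X[\cO_X[m]]$ shows that this map is a weak equivalence. So the condition on $L$ is necessary.

Conversely, suppose that it holds. Then $E=H\oplus G\oplus\delta G$, where $H$ has degree $1$, $\delta H=0$, and the differential $\delta$ of $E$ maps $G$ isomorphically onto $\delta G$. Choose a connection $\nabla$ on $G$. The map $g\mapsto dg-\rho\nabla g$ is linear and congruent to $\delta$ modulo $I^2$. Its image, together with $H$ and $G$, therefore generates $A$ freely. The quotient of $A$ by the dg ideal generated by $G$ and $dG$ is $\Sym H$. This is the algebra of an ordinary Lie algebroid, and the quotient map is a weak equivalence.
\end{proof}

\begin{remark}
Representations up to homotopy are a special case of maps. Let $(\cE,\delta)$ be a bundle complex on $X$ with a connection $\nabla$. Then $\Omega_X\otimes\End\cE$, with curving $(\delta+\nabla)^2$, differential $[\delta+\nabla,-]$ and the commutator, is an $L_\infty$ space $\mathrm{At}(\cE)$. Its Maurer--Cartan equation shows that $\Map(\cX,\mathrm{At}(\cE))_\id$ is the space of dg $A$-module structures on $A\otimes\cE$ that reduce to $\cE$. So, for fixed $\cE$, three spaces are equivalent: representations up to homotopy of $L$, vector bundles on $\enh(L)$, and maps of stacks $\bB\enh(L)\to\bB\mathrm{At}(\cE)$ over $\id_X$.
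\end{remark}

\subsection{Sharpness}

The first argument below adapts a well-known one about crossed modules of Lie algebras.

\begin{prop}\label{prop:sharp}
\mbox{}
\begin{enumerate}
\item There is an $L_\infty$ space of finite rank whose stack does not come from any dg Lie algebroid of finite rank.
\item There is a cohesive derived stack on $\dgMan$ with tangent complex $0$ that does not come from any $L_\infty$ space.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Over a point, let $\fg=\fs\oplus\KK[1]$ be the string Lie $2$-algebra of a simple Lie algebra $\fs$. Its ternary bracket is the Cartan $3$-cocycle. Suppose that $\bB\fg\simeq\bB\fk$ for a finite-dimensional dg Lie algebra $\fk$. As in the preceding proof, there is an $L_\infty$ quasi-isomorphism $\fk\to\fg$.

By Levi's theorem, the surjection of Lie algebras $Z^0(\fk)\to H^0(\fk)\cong\fs$ splits. We obtain an $L_\infty$ map $\fs\to\fg$ whose linear part is the identity of $\fs$. Its quadratic part is, up to sign, a primitive of the Cartan cocycle. That cocycle is not exact, a contradiction.

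(2) Let $\bF(\cM)$ be the set of global sections of the first cohomology sheaf of the ideal $I$ of $\cM$. This is a sheaf and it inverts graded equivalences, so it is a derived stack. It is a point on $\Conn$, so it is cohesive and has tangent complex $0$ over a point. But $\bF(\mathbb R_{dR})=\Omega^1_{\mathbb R}$ is not a point. Hence $\bF$ is not determined by its connective points, and Corollary~\ref{cor:kan} applies.
\end{proof}

\appendix

\section{Simplicial resolutions of $L_\infty$ spaces}

Let $C_n\subset\Omega_n$ be the Whitney forms, which are isomorphic to the normalized cochains of $\Delta^n$. Write $d_\Delta$ for the differential of $\Omega_n$. We use Dupont's contraction \cite{Dup}, \cite[\S3]{Get}. It consists of a simplicial projection of complexes $p\colon\Omega_\bullet\to C_\bullet$ and a simplicial operator $s$ of degree $-1$, with
\[
1-p=d_\Delta s+sd_\Delta,\qquad s^2=sp=ps=0.
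\]
The following proposition is a curved and parametrized form of Getzler's comparison between $\gamma_\bullet$ and $\mathrm{MC}_\bullet$ \cite{Get}; compare \cite{Jiang}.

\begin{prop}\label{prop:frame}
Let $\cY=(Y,B)$ be an $L_\infty$ space with tangent complex $\TT$. There is a simplicial $L_\infty$ space $\cY^{(\bullet)}$ on $Y$ with $\cY^{(0)}=\cY$ and with tangent complexes $\TT\otimes C_\bullet$. Its structure maps are weak equivalences and graded equivalences. For every formal dg manifold $\cX$ there is a natural weak equivalence of simplicial sets $\Hom(\cX,\cY^{(\bullet)})\to\Map(\cX,\cY)$ that is the identity on vertices.
\end{prop}

\begin{proof}
Write $B^\sharp=\Omega_Y[[W]]$, and let $Q$ be its differential. For $w\in W$, write $Qw=Q_{\le1}w+Q_{\ge2}w$, according to the number of factors from $W$. The map $Q_{\ge2}$ is $\cO_Y$-linear.

\emph{Gauged maps.} Let $\phi\colon B\to A\widehat\otimes\Omega_n$ be a continuous map of graded $\Omega_Y$-algebras that preserves the ideals, and put $r=d\phi-\phi Q$. Call $\phi$ \emph{gauged} if
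\begin{equation}\label{eq:gauge}
\phi(w)=p\phi(w)+s\phi(Q_{\ge2}w)\qquad(w\in W).
\end{equation}
This implies $s\phi(W)=0$. The operator $s$ is $A$-linear, anticommutes with $d_A$ and kills constants. So if $s\phi(W)=0$, then
\[
sr(w)=\phi(w)-p\phi(w)-s\phi(Q_{\ge2}w).
\]
Thus $\phi$ is gauged if and only if $s\phi(W)=sr(W)=0$.

By induction along the filtration of $A$, a gauged map is determined by $x=p\phi|_W$. Let $B_n=\Omega_Y[[W\otimes C_n^\vee]]$, with the weights of $W$, and let $x^u\colon W\to B_n\otimes C_n$ be the tautological map. Iterating \eqref{eq:gauge} from $x^u$ converges, because each step raises the number of generators in the error. The result is a filtered gauged map $\phi^u\colon B\to B_n\widehat\otimes\Omega_n$. Hence gauged maps $\phi$ correspond bijectively to continuous, ideal-preserving graded $\Omega_Y$-algebra maps $\psi\colon B_n\to A$, by $\phi=(\psi\otimes1)\phi^u$.

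\emph{The differential.} We claim that a gauged $\phi$ with $pr(W)=0$ has $r=0$, even if the derivation $d_A$ is not assumed to square to zero. We have $dr+rQ=d_A^2\phi$, and $p$ and $s$ both kill $r(w)$. Therefore
\[
r(w)=sd_\Delta r(w)=s\bigl(d_A^2\phi(w)-d_Ar(w)-r(Qw)\bigr)=-s\,r(Q_{\ge2}w).
\]
If $r(W)$ lies in filtration $k$, the right side lies in filtration $k+1$. So $r=0$.

Define a derivation $Q_n$ of $B_n$, extending the de Rham differential, by
\[
Q_nx^u(w)=p\phi^u(Qw)-d_\Delta x^u(w).
\]
This formula is compatible with the Leibniz rule in $w$, and it preserves the filtration. It says that $pr(W)=0$ for $\phi^u$. By the claim $r=0$, so $Q_n^2\phi^u=0$. Applying $p$ gives $Q_n^2=0$. Put $\cY^{(n)}=(Y,B_n)$.

A map $\psi$ commutes with the differentials exactly when the corresponding $\phi$ has $pr(W)=0$, that is, $r=0$. So $\Hom(\cX,\cY^{(n)})$ is the set $\gamma_n(\cX)$ of gauged $n$-simplices of $\Map(\cX,\cY)$. As $p$ and $s$ are simplicial, $\cY^{(\bullet)}$ is a simplicial object. Its structure maps are induced by those of $C_\bullet^\vee$ on generators.

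The linear part of $Q_n$ is the tensor product differential of $W\otimes C_n^\vee$, so the structure maps are weak equivalences. The filtration \eqref{eq:phi} is finite on each $\Gr^kB_n$. Its associated graded is the weight $k$ part of $\Omega^\sharp_Y\otimes\Sym(\bigoplus_vW_v\otimes C_n^\vee)$, with the weight-preserving linear differential. The structure maps are homotopy equivalences there, so they are graded equivalences.

\emph{The comparison.} We show that $\gamma(\cX_k)_f\to\Map(\cX_k,\cY)_f$ is a weak equivalence, by induction on $k$. In the notation of Proposition~\ref{prop:tower}, let $P'\subset P$ consist of the gauged maps.

The map $P'\to\gamma(\cX_{k-1})_f$ is surjective, since one can lift $x$. For $\phi\in P'$, equation \eqref{eq:gauge} shows that $\phi+b\pi$ is gauged exactly when $b=pb$. So $P'$ is a principal bundle over $\gamma(\cX_{k-1})_f$ for the group $(H\otimes C_\bullet)^0$. Moreover $r(\phi)$ is a cocycle killed by $s$, so it lies in $H\otimes C_\bullet$.

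Each $C^j_\bullet$ is contractible, and the cochains of a simplex relative to a horn are acyclic. The proof of Proposition~\ref{prop:tower} therefore applies with $C_\bullet$ in place of $\Omega_\bullet$. It shows that the $\gamma(\cX_k)_f$ form a tower of fibrations, and it gives a map of fiber sequences
\[
\begin{array}{ccccc}
\gamma(\cX_k)_f&\longrightarrow&P'&\longrightarrow&Z^1(H\otimes C_\bullet)\\
\downarrow&&\downarrow&&\downarrow\\
\Map(\cX_k,\cY)_f&\longrightarrow&P&\longrightarrow&Z^1(H\otimes\Omega_\bullet).
\end{array}
\]
The middle map is a weak equivalence by induction. The right map is one because its cokernel is a retract of the contractible group $(H\otimes\Omega_\bullet)^0$, by means of $s$ and $d$. So the left map is a weak equivalence. Passing to the limit of the two towers finishes the proof.
\end{proof}

\end{document}
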